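# Revenue Maximization in Social Advertising: Hardness Below 1−1/e and a Constant-Factor Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the revenue maximization problem, the host of a social network assigns disjoint seed sets to $h$ advertisers. Each advertiser's budget must cover both its seeds and the engagements they generate. The best published approximation ratio decays like $1/h$, whereas the classical special cases admit the ratio $1-1/e$. We prove that this classical ratio is out of reach: the problem is NP-hard to approximate within $0.6317<1-1/e$, even with an exact influence oracle and a small budget overshoot. The same bound holds for submodular welfare with budget constraints. We also give a $(0.52-\epsilon)$-approximation for any number of advertisers. It respects every budget when an oracle is available, and needs only an arbitrarily small overshoot otherwise.

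## 1 Introduction

In incentivized social advertising, a few users are paid to endorse an ad, which then spreads through the network. The platform, called the *host*, charges the advertiser for each engagement. An advertiser has one budget for both expenses, and a user can endorse only one ad. The *revenue maximization* (RM) problem asks the host to choose seeds for all $h$ advertisers so as to maximize its expected income.

**Previous Work and Limitations.** Aslay et al. [1] introduced RM and gave greedy algorithms whose guarantees depend on the network. Han et al. [2] removed this dependence, but their ratio is about $1/(h+6)$ for $h\ge4$. On the negative side, RM inherits the $1-1/e$ hardness of maximum coverage [3], and to our knowledge nothing stronger was known.

There were good reasons to expect that $1-1/e$ is the right answer. It is the optimal ratio for one advertiser with a budget on seed costs [4], and for many advertisers without budgets [5, 6]. It can be attained up to $\epsilon$ with many knapsacks when item sizes do not depend on the knapsack [7]. With additive valuations and advertiser-specific costs it can even be exceeded [8, 9].

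**Contributions.** First, we show that this expectation is wrong (Section 3). Unless P = NP, no polynomial-time algorithm for RM has ratio $0.6317$, while $1-1/e=0.6321\ldots$. Thus competition for seeds and individual budgets, each of which allows $1-1/e$, are strictly harder in combination. The result holds on two-layer networks with deterministic propagation, so it is unrelated to the difficulty of estimating influence. It also applies to budgeted submodular welfare and to submodular generalized assignment [10].

Second, we give a $(0.52-\epsilon)$-approximation for every $h$, assuming an influence oracle (Section 4). It never exceeds a budget.

Third, we remove the oracle at the price of an arbitrarily small budget overshoot (Section 5).

The optimal ratio for RM is therefore a constant strictly between $1/2$ and $1-1/e$. We do not determine it exactly. Section 2 defines the problem, Section 6 discusses related work, and the appendices contain all proofs.

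## 2 Preliminaries

### 2.1 Problem Statement

The network is a directed graph $G=(V,E)$ with $n$ nodes. Ads spread under the Topic-aware Independent Cascade model [11]. Each edge has one activation probability per topic, and each ad is a mixture of topics. A newly activated node activates each out-neighbor independently, with the corresponding mixed probability.

Let $\sigma_i(S)$ be the expected number of nodes activated for ad $i$ by the seed set $S$, including $S$ itself. Advertiser $i$ has a price per engagement $cpe(i)>0$, seed costs $c_i(u)>0$ and a budget $B_i$. We write
$$\pi_i(S)=cpe(i)\,\sigma_i(S),\qquad c_i(S)=\sum_{u\in S}c_i(u),\qquad \mathrm{pay}_i(S)=\pi_i(S)+c_i(S).$$

**Definition 2.1.** The RM problem asks for pairwise disjoint sets $S_1,\dots,S_h\subseteq V$ that maximize $\sum_i\pi_i(S_i)$ subject to $\mathrm{pay}_i(S_i)\le B_i$ for all $i$.

We denote an optimal solution by $(O_1,\dots,O_h)$ and its revenue by OPT. A solution has *overshoot* $\varrho$ if $\mathrm{pay}_i(S_i)\le(1+\varrho)B_i$ for all $i$. Its revenue is still compared with OPT.

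Each $\pi_i$ is monotone and submodular. We write $f(X\mid Y)=f(X\cup Y)-f(Y)$. The *marginal rate* of $u$ given $S$ is $\pi_i(u\mid S)/(c_i(u)+\pi_i(u\mid S))$. An *oracle* returns $\pi_i(S)$ exactly.

We also use *budgeted submodular welfare* (BSW). Here each advertiser has a set of eligible seeds with positive sizes, and a monotone submodular valuation. The goal is to give the advertisers disjoint sets of eligible seeds, each of total size at most 1, with maximum total value.

### 2.2 Existing Solutions

With an oracle, Han et al. [2] obtain the ratio $1/3$ for $h=1$, the ratio $1/(2(h+1)(1+\tau))$ for $h\in\{2,3\}$, and the ratio $1/((h+6)(1+\tau))$ for $h\ge4$. Here $\tau\in(0,1)$ is arbitrary.

Without an oracle, they lose an additive $\epsilon$ and allow an overshoot. Their estimates use *reverse reachable sets* (RR-sets) [12]. An RR-set for ad $i$ is a random set $R\subseteq V$, which can be sampled in polynomial time, such that $\sigma_i(S)=n\Pr[R\cap S\ne\emptyset]$ for every $S$.

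## 3 Hardness of RM with an Oracle

Our instance has two kinds of advertisers. *Global* advertisers face a hard coverage problem, on which an algorithm earns at most a $1-1/e$ fraction of the optimum. They reach even this fraction only if their seeds are spread evenly over their audience.

*Local* advertisers compete with them for seeds. Each must choose between one expensive seed and many cheap ones. When the global advertisers are served evenly, the local ones earn only $5/9$ of their optimum. We show that uneven allocations cannot make up the difference.

### 3.1 A Covering System from Label Cover

A Label Cover instance is a biregular bipartite graph with sides $P$ and $Q$, and a map $f_{pq}:\mathbb Z_K\to[J]$ for each edge $pq$. Labelings $\alpha:P\to\mathbb Z_K$ and $\beta:Q\to[J]$ *satisfy* $pq$ if $f_{pq}(\alpha(p))=\beta(q)$.

**Theorem 3.1** ([13, 14]; see [3] for regularity). *For every $\gamma>0$ there are constants $K,J$ for which it is NP-hard to distinguish the following cases.*

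- *YES: some pair of labelings satisfies every edge.*
- *NO: every pair of labelings satisfies at most a $\gamma$ fraction of the edges.*

Fix $\eta=10^{-6}$, $T=1+2/\eta$, $C=2T/\eta$ and $\gamma=\eta/(TC)^2$. We write $p\sim q$ for a uniformly random neighbor of $q$. The first lemma says that in the NO case, the neighbors of a typical $q$ cannot agree on a label, even fractionally.

**Lemma 3.2.** *In the NO case, let $z_{p,a}\ge0$ satisfy $\sum_a z_{p,a}\le c$ for all $p$, where $c>0$. Define*
$$m_q(b)=\mathbb E_{p\sim q}\sum_{a:\,f_{pq}(a)=b}z_{p,a}.$$
*Then $\mathbb E_q\sum_b m_q(b)^2\le c^2\gamma$.*

Next we recall a version of Feige's set system [3]. Let $\Omega$ consist of all tuples $(q,p_1,\dots,p_T,\xi)$, where $q\in Q$, the $p_t$ are neighbors of $q$, and $\xi:[J]\to[T]$. For $p\in P$ and $a\in\mathbb Z_K$, let
$$A_{p,a}=\{(q,p_1,\dots,p_T,\xi)\in\Omega:\ p_t=p\text{ and }\xi(f_{pq}(a))=t\text{ for some }t\}.$$

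**Lemma 3.3.** *In the YES case, the sets $A_{p,\alpha(p)}$, $p\in P$, cover $\Omega$. In the NO case, for every $\ell\ge0$, any $\ell|P|$ of the sets $A_{p,a}$ cover at most a fraction $1-e^{-\ell}+\eta(1+\ell)$ of $\Omega$.*

### 3.2 Global and Local Advertisers

We first construct an instance of BSW.

**Tests and segments.** A *test* is a pair $\theta=(q,\chi)$ with $q\in Q$ and $\chi:[J]\to[5]$. Let $\Theta$ be the set of tests. A *segment* is a pair $(\theta,p)$, where $\theta=(q,\chi)$ and $p$ is a neighbor of $q$.

**Seeds.** There is one *block* of $N=|P|K^2$ seeds for each test and for each vertex of $P$. With $p'$ ranging over $P$ and $a,a'$ over $\mathbb Z_K$:

- the block of a test $\theta$ consists of the *pool seeds* $(\theta,p',a,a')$;
- the block of a vertex $p$ consists of the *label seeds* $(p,p',a,a')$.

Each test also has one *private seed*.

**Global advertisers.** There is one for each $s=(s_1,s_2)\in\mathbb Z_K^2$. Its audience consists of one copy of $\Omega$ per segment. All pool and label seeds are eligible for it. For advertiser $s$:

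- a pool seed $(\theta,p',a,a')$ *serves* every segment $(\theta,p)$;
- a label seed $(p,p',a,a')$ *serves* the segment $((q,\chi),p)$ if $\chi(f_{pq}(a'-s_2))=1$.

In each segment it serves, a seed covers the set $A_{p',a-s_1}$. The size of a seed is the fraction of segments it serves, divided by $|P|$. The value of a seed set is the covered fraction of the audience, divided by $K^2$.

**Local advertisers.** There is one for each test $\theta$, and its valuation is additive. Its eligible seeds are:

- the pool seeds of $\theta$, each of size $1/N$ and value $0.04/(N|\Theta|)$;
- the private seed of $\theta$, of size $1$ and value $0.008/|\Theta|$.

**Theorem 3.4.** *In the YES case, this instance has an allocation of value $1.0144$. In the NO case, every allocation has value at most $0.640752$, even if each advertiser may use total size $1+2\cdot10^{-4}$.*

The idea is as follows. In the YES case, the label seeds fully cover one fifth of the tests, and the pools of these tests are free for their local advertisers. The other local advertisers take their private seeds. Together the local advertisers earn $0.04/5+0.008\cdot4/5=0.0144$.

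In the NO case, Lemma 3.2 forces the label seeds to supply at most about one fifth of the demand of almost *every* test. Serving the global advertisers evenly then leaves only a fifth of each pool, which is worth no more than the private seed. The local advertisers earn $0.008$, and $0.008/0.0144=5/9$. An uneven allocation helps them, but the strict concavity of $1-e^{-\ell}$ limits the net gain to less than $0.0006$.

### 3.3 Putting It Together

Theorem 3.4 shows that BSW is NP-hard to approximate within $0.6317$, even for explicit coverage valuations. To pass to RM, we realize the valuations by a network, and make seed costs so large that engagements use a negligible part of each budget.

**Theorem 3.5.** *It is NP-hard to approximate RM within $0.6317<1-1/e$. This holds even if overshoot $10^{-4}$ is allowed, all edge probabilities are 0 or 1, and the network has no path of length two.*

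On such networks the oracle can be implemented in polynomial time. Hence an oracle does not help.

## 4 Solving RM with an Oracle

The hard instance shows that an advertiser's choice of a few large seeds can determine which small seeds it needs. Our algorithm therefore lets each advertiser draw a random *plan*, which fixes its most valuable seeds and requests the others fractionally. Conflicts are then resolved one user at a time.

### 4.1 A Linear Program over Plans

Let $\epsilon\le1/20$ be the reciprocal of an integer, and let $\delta\in(0,1)$. For each $i$, draw a multiset $\mathcal R_i$ of $\lceil n^2\epsilon^{-2}(n+1+\ln(h/\delta))\rceil$ RR-sets. Put $w_i=n\cdot cpe(i)/|\mathcal R_i|$ and
$$\tilde\pi_i(S)=w_i\,|\{R\in\mathcal R_i:R\cap S\ne\emptyset\}|.$$
By Hoeffding's inequality and a union bound, with probability at least $1-\delta$,
$$|\tilde\pi_i(S)-\pi_i(S)|\le\epsilon\cdot cpe(i)\quad\text{for all }i\text{ and }S.\tag{1}$$
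Note that $\pi_i(S)\ge cpe(i)$ whenever $S\neq\emptyset$.

An *anchor* for $i$ is a nonempty set $A$ with $|A|\le\epsilon^{-3}$ and $\mathrm{pay}_i(A)\le B_i$. Its remaining budget and its set of *small seeds* are
$$b=B_i-\mathrm{pay}_i(A),\qquad U=\{u\notin A:\ \pi_i(u\mid A)\le\epsilon^3\pi_i(A),\ \ c_i(u)\le\epsilon^2b\}.$$
A *plan* with anchor $A$ consists of a vector $x\in[0,1]^V$, and a number $z_R\in[0,1]$ for each $R\in\mathcal R_i$ disjoint from $A$. We require that $x$ equal 1 on $A$ and 0 outside $A\cup U$, and that
$$z_R\le x(R):=\sum_{u\in R}x_u,\qquad W+D\le b,$$
where $W=w_i\sum_R z_R$ and $D=\sum_{u\in U}c_i(u)x_u$. The *value* of the plan is $\mathrm{val}=\pi_i(A)+W$.

The relaxation chooses, for each advertiser $i$ and each anchor $A$, a probability $\mu_{iA}\ge0$ and a plan $(x^{iA},z^{iA})$:
$$\text{maximize }\sum_{i,A}\mu_{iA}\mathrm{val}_{iA}\quad\text{s.t.}\quad\sum_A\mu_{iA}\le1\ \ \forall i,\qquad\sum_{i,A}\mu_{iA}x^{iA}_u\le1\ \ \forall u.$$
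This is a linear program in the variables $\mu$, $\mu x$ and $\mu z$. It has polynomial size for fixed $\epsilon$. Let LP be its optimal value.

**Lemma 4.1.** *If (1) holds, then $\mathrm{LP}\ge(1-3\epsilon)\mathrm{OPT}$.*

We divide the value of a plan into *credits* $v_u$. For $u\in A$, let $v_u$ be the marginal gain of $u$ under $\pi_i$ in a fixed ordering of $A$. For $u\notin A$, let
$$v_u=w_i\sum_{R\ni u,\ z_R>0}z_R\,x_u/x(R).$$
The credits on $A$ sum to $\pi_i(A)$, and those on $U$ sum to $W$.

### 4.2 Sharing a Single Seed

Suppose a plan requests a fraction $x>0$ of a user and receives the user with probability $y\le x$. We will see that it collects at least the fraction
$$\phi(x,y)=1-(1-y)^{1/x}$$
of the user's credit, up to small errors. This function is increasing and concave in $y$.

Call a pair $(x,v)$ a *request* of size $x$ and credit $v$. For a list of requests $(x_k,v_k)$, define
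$$H=\max\Big\{\sum_k v_k\,\phi(x_k,y_k):\ 0\le y_k\le x_k,\ \sum_k y_k\le1\Big\}.$$
Requests of size 0 have credit 0 and are ignored.

**Theorem 4.2.** *Let $(x_1,v_1),\dots,(x_h,v_h)$ be independent, finitely supported random requests with $x_i\in[0,1]$, $v_i\ge0$ and $\sum_i\mathbb E x_i\le1$. Then $\mathbb E H\ge0.52\sum_i\mathbb E v_i$.*

Sharing in proportion to size would not suffice: a rare request of size 1 that meets a steady load of 1 receives only one half. The proof gives large requests a priority that increases as they become rarer.

### 4.3 Putting It Together

**Algorithm 1: RM_by_Plans**

1. Solve the linear program.
2. Independently for each $i$, draw an anchor and its plan according to $\mu_{iA}$. With the remaining probability, $i$ receives nothing.
3. For each user $u$, compute shares $y_{iu}$ attaining $H$ for the requests made on $u$ by the drawn plans. Independently over users, offer $u$ to at most one advertiser, choosing $i$ with probability $y_{iu}$.
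4. For each $i$ with anchor $A$, let $A'$ and $Y$ be the users of $A$ and of $U$ offered to $i$. Order $Y$ greedily by marginal rate, starting from the set $A$. Let $Y'$ be the longest prefix with $\mathrm{pay}_i(A\cup Y')\le B_i$. Return $S_i=A'\cup Y'$.

In Step 3 it suffices to interpolate each $\phi(x,\cdot)$ linearly between multiples of $\epsilon x$. This loses at most $\epsilon$ times the total credit. The output is always feasible, because $S_i\subseteq A\cup Y'$ and no user is offered twice.

**Lemma 4.3.** *Suppose (1) holds. Conditioned on the drawn plans, each advertiser with a plan satisfies*
$$\mathbb E\,\pi_i(S_i)\ge\sum_{u:\,x_u>0}v_u\,\phi(x_u,y_{iu})-5\epsilon\cdot\mathrm{val}.$$

**Theorem 4.4.** *For every fixed $\epsilon>0$, there is a randomized polynomial-time algorithm that, given an oracle, always returns a feasible solution to RM and has expected revenue at least $(0.52-\epsilon)\mathrm{OPT}$. The number of advertisers is part of the input.*

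## 5 Solving RM Without an Oracle

Without an oracle, some overshoot is unavoidable. Take $h=1$ and price every node except $u$ above the budget. An always feasible algorithm with a positive ratio would decide whether $\mathrm{pay}_1(\{u\})\le B_1$. Binary search on $B_1$ would then compute $\sigma_1(\{u\})$, which is #P-hard [15].

Following [2], we run the algorithm on the sample, with $\tilde\pi_i$ in place of $\pi_i$ and budgets $(1+\varrho/2)B_i$.

**Theorem 5.1.** *Fix $\epsilon,\varrho\in(0,1)$. There is a randomized algorithm without an oracle, with running time polynomial in the input size and $\ln(1/\delta)$, that has the following guarantee. With probability at least $1-\delta$ over the RR-sets, its solution has overshoot $\varrho$ and expected revenue at least $(0.52-\epsilon)\mathrm{OPT}$.*

## 6 Related Work

**Social Advertising.** The closest works are [1, 2], whose greedy rule we use in Step 4. Du et al. [16] study several products with separate budgets on seed costs. Lakhotia and Kempe [17] bound the number of seeds per advertiser, and round a linear program over RR-sets to obtain the ratio $1-1/e$. Their revenue budgets hold only in expectation.

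**Submodular Optimization.** When budgets cover only seed costs, constant ratios follow from contention resolution [18]. Klimm and Knaack [10] obtain the ratio $1/14.85$ for such budgets even when items arrive in random order. Our relaxation combines the configuration program for generalized assignment [8] with partial enumeration [4, 19], and large and small items are also treated separately in [7]. The analysis of coverage by the AM–GM inequality is standard [20]. The new algorithmic step is Theorem 4.2, which bounds the loss from conflicts between fractional plans.

**Hardness of Approximation.** Lemma 3.3 is essentially due to Feige [3]. Permuting labels among agents, so that they can all use one set system, is a known device for submodular welfare; see [6, 21]. These reductions give $1-1/e$. Our contribution is to use such an instance to force a nearly even split of the shared seeds, under which a second group of budgeted advertisers does worse than $1-1/e$.

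## 7 Conclusion

RM admits a constant ratio above $1/2$ for any number of advertisers, but it does not admit $1-1/e$ unless P = NP. The exact threshold, between $0.52$ and $0.6317$, remains open. Our algorithm enumerates anchors of size $\epsilon^{-3}$ and is not intended for large networks. Attaining a comparable ratio at the speed of greedy methods is a second open problem.

## A Proof of Theorem 3.4

We prove the two lemmas first, and then treat the two cases separately. By biregularity, choosing $q$ uniformly and then $p\sim q$ gives a uniform edge and a uniform $p$.

**Proof of Lemma 3.2.** Label each $q$ by a maximizer of $m_q$. Label each $p$ at random, choosing $a$ with probability at least $z_{p,a}/c$. The expected fraction of satisfied edges is at least $\mathbb E_q\max_b m_q(b)/c$. Hence $\mathbb E_q\max_b m_q(b)\le c\gamma$. Since $\sum_b m_q(b)\le c$ for each $q$, the lemma follows. ∎

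**Proof of Lemma 3.3.** In the YES case, the tuple $(q,p_1,\dots,p_T,\xi)$ lies in $A_{p_t,\alpha(p_t)}$ for $t=\xi(\beta(q))$.

In the NO case, let $L_p$ be the set of labels $a$ for which $A_{p,a}$ is chosen. Then $\mathbb E_p|L_p|=\ell$. Put $L'_p=L_p$ if $|L_p|\le C$, and $L'_p=\emptyset$ otherwise. Choose a uniform tuple from $\Omega$, and consider two bad events.

- Some $|L_{p_t}|$ exceeds $C$. By Markov's inequality, this has probability at most $T\ell/C$.
- Two of the sets $f_{p_tq}(L'_{p_t})$ intersect. Given $q$, the $p_t$ are independent. By Lemma 3.2, applied to the indicators of the sets $L'_p$, this has probability at most $T^2C^2\gamma$.

Fix $(q,p_1,\dots,p_T)$ for which neither event occurs. The tuple is uncovered exactly when $\xi(b)\ne t$ for every $t$ and every $b\in f_{p_tq}(L_{p_t})$. These conditions involve distinct labels $b$. So they all hold with probability at least $(1-1/T)^{\sum_t|L_{p_t}|}$.

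By Jensen's inequality and $\ln(1-1/T)\ge-1/(T-1)$, the uncovered fraction of $\Omega$ is at least
$$\Big(1-\frac1T\Big)^{T\ell}-\frac{T\ell}{C}-T^2C^2\gamma\ \ge\ e^{-\ell}-\frac{\ell}{T-1}-\frac{T\ell}{C}-T^2C^2\gamma\ =\ e^{-\ell}-\eta(1+\ell).\qquad∎$$

Given an allocation, let $\ell_{s,\theta,p}$ be the number of seeds of the global advertiser $s$ that serve $(\theta,p)$, divided by $|P|$. By the definition of sizes,
$$\text{the total size used by }s\text{ equals }\mathbb E_{(\theta,p)}\,\ell_{s,\theta,p}.\tag{2}$$

**The YES case.** Let $\alpha,\beta$ satisfy all edges. Call a test $(q,\chi)$ *open* if $\chi(\beta(q))=1$. Exactly one fifth of the tests are open.

The local advertiser of an open test takes its whole pool. Every other local advertiser takes its private seed. Their total value is $0.0144$.

The global advertiser $s$ takes, for all $p'\in P$:

- the label seeds $(p,\,p',\,\alpha(p')+s_1,\,\alpha(p)+s_2)$ for all $p\in P$;
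- the pool seeds $(\theta,\,p',\,\alpha(p')+s_1,\,s_2)$ for all tests $\theta$ that are not open.

Different advertisers take different seeds. Since $f_{pq}(\alpha(p))=\beta(q)$, the chosen label seeds of block $p$ serve a segment $(\theta,p)$ exactly when $\theta$ is open. Thus each segment is served by exactly $|P|$ seeds of $s$, and these cover the sets $A_{p',\alpha(p')}$.

By (2), advertiser $s$ uses total size 1. By Lemma 3.3, it covers its whole audience. The global advertisers have total value 1, so the allocation has value $1.0144$.

**The NO case.** Let $\tau=2\cdot10^{-4}$, and fix an allocation in which every advertiser uses total size at most $1+\tau$. For $\theta=(q,\chi)$, put
$$\ell_\theta=\mathbb E_s\,\mathbb E_{p\sim q}\,\ell_{s,\theta,p}.$$
By (2), $\mathbb E_\theta\ell_\theta\le1+\tau$.

*Step 1: the global advertisers.* Apply Lemma 3.3 to each advertiser and segment, and then use the concavity of $1-e^{-\ell}$. The total value of the global advertisers is at most
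$$\mathbb E_\theta\big[1-e^{-\ell_\theta}\big]+3\eta.\tag{3}$$

*Step 2: the label seeds.* For $p\in P$ and $j\in\mathbb Z_K$, count the label seeds $(p,p',a,a')$ that are held by a global advertiser $s$ with $a'-s_2=j$. Let $z_{p,j}$ be this count divided by $N$. Each seed has at most one holder, so $\sum_j z_{p,j}\le1$. Define $m_q$ from $z$ as in Lemma 3.2.

Since $N=K^2|P|$, the label seeds contribute exactly $\sum_{b:\chi(b)=1}m_q(b)$ to $\ell_\theta$. For fixed $q$ and random $\chi$, this sum has mean at most $1/5$ and variance at most $\sum_b m_q(b)^2$. Therefore, by Lemma 3.2,
$$d_\theta:=\Big(\sum_{b:\chi(b)=1}m_q(b)-\frac15\Big)^+\quad\text{satisfies}\quad\mathbb E_\theta d_\theta\le\sqrt\gamma\le\eta.$$

*Step 3: the local advertisers.* Let $t_\theta$ be the fraction of the pool of $\theta$ held by its local advertiser. The pool seeds contribute at most $1-t_\theta$ to $\ell_\theta$. Hence
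$$t_\theta\le\tfrac15+(1-\ell_\theta)+d_\theta.$$
If the local advertiser does not hold its private seed, its value is $0.04\,t_\theta/|\Theta|$. If it does, then $t_\theta\le\tau$, and its value is at most $(0.008+0.04\tau)/|\Theta|$. In both cases, $|\Theta|$ times its value is at most
$$0.008+0.04(1-\ell_\theta)^++0.04(\tau+d_\theta).\tag{4}$$

*Step 4: combining the bounds.* For $\mu>0$, the tangent to $1-e^{-\ell}$ of slope $\mu$ gives
$$1-e^{-\ell}\le1+\mu\ln\mu+\mu(\ell-1).$$
Use $\mu=0.348$ when $\ell\ge1$, and $\mu=0.388$ when $\ell\le1$. For both values, $1+\mu\ln\mu<0.63267$. Thus, for all $\ell\ge0$,
$$1-e^{-\ell}+0.04(1-\ell)^+\le0.63267+0.348(\ell-1).$$
Adding (3) to the average of (4), the value of the allocation is at most
$$0.63267+0.008+0.388\tau+4\eta<0.640752.\qquad∎$$

## B Proof of Theorem 4.2

**Reduction to Poisson arrivals.** For a request $(x_k,v_k)$ and $t>0$, let $l_k(t)$ be the length of the part of $[0,x_k]$ on which the derivative of $v_k\phi(x_k,\cdot)$ exceeds $t$. Optimal shares fill the unit capacity in decreasing order of derivative. Hence
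$$H=\int_0^\infty\min\Big\{1,\sum_k l_k(t)\Big\}\,dt.$$

Replace one request by a Poisson(1) number of independent copies of it. For fixed $a\ge0$, the function $l\mapsto\min\{1,a+l\}-\min\{1,a\}$ is subadditive and vanishes at 0. The expected number of copies is 1. So the replacement does not increase $\mathbb E H$.

After doing this for every request, the requests form a Poisson process with an intensity $\nu$ satisfying $\int v\,d\nu=\sum_i\mathbb Ev_i$ and $\int x\,d\nu\le1$. Requests of credit 0 do not affect $H$. By adding such requests, we may assume $\int x\,d\nu=1$.

**A sharing rule.** Call a request *large* if $x>2/3$, and *small* otherwise. Let $r=\int_{x>2/3}x\,d\nu$. Small requests have priority $\kappa_k=1$. Large requests, which occur only if $r>0$, have priority $\kappa_k=\kappa:=1+0.0195/r$. The shares
$$y_k=\min\Big\{x_k,\ \frac{\kappa_kx_k}{\sum_j\kappa_jx_j}\Big\}$$
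are feasible in the definition of $H$.

In a Poisson process, the requests that accompany a given request are distributed as the whole process. Let $\Lambda=\sum_j\kappa_jx_j$ be their weighted load, so that $\mathbb E\Lambda\le1.0195$. A request of size $x$ then collects the fraction
$$\psi=\min\big\{\phi(x,x),\ 1-(1+x/L)^{-1/x}\big\}$$
of its credit. Here $L=\Lambda$ if the request is small and $L=\Lambda/\kappa$ if it is large, and the second term is 1 when $L=0$. It suffices to prove $\mathbb E\psi\ge0.52$ for every $x\in(0,1]$.

We use two consequences of the series $\frac1x\ln(1-x)=-1-\sum_{j\ge1}\frac{x^j}{j+1}$. First, $\phi(x,x)$ is increasing in $x$. Second, termwise comparison with the series of $\ln(1-x/2)$ gives $(1-x)^{1/x}\le(1-x/2)/e$, and hence
$$\phi(x,x)\ge a:=0.632+0.181x.$$

**Case 1: $x\le2/3$.** The inequality $\ln(1+z)\ge2z/(2+z)$ gives
$$1-(1+x/\Lambda)^{-1/x}\ge g(\Lambda+x/2),\qquad\text{where }g(t)=1-e^{-1/t}.$$
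The function $g$ is convex for $t\ge1/2$, and exceeds $0.86$ for $t\le1/2$. Its tangent at $t=3/2$ therefore gives $g(t)\ge0.8288-0.2282\,t$ for all $t>0$.

Put $a'=0.8288-0.1141x$. Then $\psi\ge\min\{a,\,a'-0.2282\Lambda\}$, and $0\le a'-a\le0.2282$. Since $(1-\Lambda)^+\le\prod_j(1-x_j)$, we get
$$\psi\ge a'-0.2282\,\Lambda-(a'-a)\prod_j(1-x_j).$$
The product has expectation $\exp(-\int x\,d\nu)=1/e$. The quantity $a'-(a'-a)/e$ is linear in $x$, and is at least $0.7527$ at both $x=0$ and $x=2/3$. Hence
$$\mathbb E\psi\ge0.7527-0.2282\cdot1.0195>0.52.$$

**Case 2: $x>2/3$.** Here $\phi(x,x)\ge1-3^{-3/2}>0.8073$. By Bernoulli's inequality, and then by $ze^{1-z}\le1$ with $z=0.48(1+L)$,
$$1-(1+x/L)^{-1/x}\ge\frac1{1+L}\ge0.48\,e^{0.52}e^{-0.48L}\ge0.8073\,e^{-0.48L}.$$
Thus $\psi\ge0.8073\,e^{-0.48L}$.

A small request of size $x_j$ adds $x_j/\kappa$ to $L$, and $1-e^{-0.48x_j/\kappa}\le0.48x_j/\kappa$. A large request adds $x_j$, and
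$$1-e^{-0.48x_j}\le\tfrac32(1-e^{-0.32})\,x_j\le0.4108\,x_j.$$
The Laplace transform of the Poisson process now gives
$$-\ln\mathbb E\,e^{-0.48L}\le\frac{0.48\,r(1-r)}{r+0.0195}+0.4108\,r\le0.4398.$$
The last inequality is equivalent to $0.0692r^2-0.0482106r+0.0085761\ge0$, which holds because the discriminant is negative. Therefore $\mathbb E\psi\ge0.8073\,e^{-0.4398}>0.52$. ∎

## C Other Missing Proofs

### C.1 Proof of Theorem 3.5

Start from the instance of Section 3.2. It has polynomial size, because $T$, $K$ and $J$ are constants. Let $n_0$ be its number of seeds. Each valuation $g_i$ is a weighted coverage function, and all weights have a common denominator of polynomial magnitude. Let $Z\ge n_0/\eta$ be a polynomially bounded multiple of this denominator.

Create one node for each seed. For each advertiser $i$ and each element of weight $w$ in $g_i$, create $Zw$ audience nodes. Join every eligible seed that covers the element to these nodes. Give these edges probability 1 under topic $i$ and probability 0 under all other topics. Ad $i$ consists of topic $i$ alone, and $cpe(i)=1$. For a set $S$ of eligible seeds,
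$$\pi_i(S)=Z\,g_i(S)+|S|.$$

Let $n$ be the total number of nodes, and put $M=10^5n$ and $B_i=M+n$. An eligible seed costs $M$ times its size. Every other node costs $2M$.

Since $\pi_i\le n$, every feasible BSW allocation is feasible for RM. So $\mathrm{OPT}\ge1.0144Z$ in the YES case.

Conversely, a solution with overshoot $10^{-4}$ uses only eligible seeds. It gives each advertiser total size at most $(1+10^{-4})(1+10^{-5})<1+2\cdot10^{-4}$. In the NO case its revenue is therefore at most
$$0.640752Z+n_0\le0.640753Z<0.6317\cdot1.0144Z.$$
A $0.6317$-approximation would thus distinguish the two cases of Theorem 3.1. ∎

### C.2 Proof of Lemma 4.1

Fix $i$ with $O_i\ne\emptyset$, and order $O_i$ greedily by marginal gain. Let $A$ consist of its first $\min\{\epsilon^{-3},|O_i|\}$ seeds. By submodularity, every remaining seed $u$ satisfies $\pi_i(u\mid A)\le\epsilon^3\pi_i(A)$.

The remaining seeds cost at most $b$ in total, so at most $\epsilon^{-2}$ of them cost more than $\epsilon^2b$. Deleting these loses at most $\epsilon\pi_i(A)$ of revenue and leaves a set $O'\subseteq U$.

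Let $x$ be the indicator vector of $A\cup O'$. Let $z_R$ indicate whether $R$ meets $O'$, and scale $z$ down if necessary so that
$$W=\min\{\tilde\pi_i(O'\mid A),\ \pi_i(O'\mid A)\}.$$
Then $W+D\le\pi_i(O'\mid A)+c_i(O')\le b$, so $(x,z)$ is a plan. By (1), $W\ge\pi_i(O'\mid A)-2\epsilon\pi_i(A)$. Hence $\mathrm{val}\ge(1-3\epsilon)\pi_i(O_i)$.

The sets $O_i$ are disjoint, so giving each of these plans probability 1 is feasible. ∎

### C.3 Proof of Lemma 4.3

We drop the index $i$. Each user $u$ is offered to this advertiser independently, with probability $y_u\le x_u$. Put $F(X)=\pi(X\mid A)$, $\Delta=\epsilon^3\pi(A)$, and $\Phi=\sum_{u\in U,\,x_u>0}v_u\phi(x_u,y_u)$. Note that $\Phi\le W$.

By submodularity and $\phi(1,y)=y$,
$$\pi(S)\ge\pi(A')+F(Y'),\qquad\mathbb E\,\pi(A')\ge\sum_{u\in A}v_u\,\phi(1,y_u).$$
It remains to show $\mathbb EF(Y')\ge\Phi-5\epsilon\cdot\mathrm{val}$. We may assume $b>0$, since otherwise $U=\emptyset$.

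*Coverage.* Fix $R$ with $z_R>0$. For $u\in R$ with $x_u>0$, let $\lambda_u=z_Rx_u/x(R)$ and $t_u=1-\phi(x_u,y_u)$. Then $\lambda_u\le x_u$ and $\sum_u\lambda_u=z_R\le1$. The weighted AM–GM inequality gives
$$\Pr[Y\cap R=\emptyset]=\prod_u t_u^{x_u}\le\prod_u t_u^{\lambda_u}\le1-z_R+\sum_u\lambda_ut_u=1-\sum_u\lambda_u\phi(x_u,y_u).$$
Summing over $R$ yields $\mathbb E\,\tilde\pi(Y\mid A)\ge\Phi$. By (1),
$$\mathbb EF(Y)\ge\Phi-2\epsilon\pi(A).\tag{5}$$

*Concentration.* The Efron–Stein inequality and submodularity give
$$\mathrm{Var}\,F(Y)\le\mathbb E\sum_{u\in Y}\big(F(Y)-F(Y\setminus\{u\})\big)^2\le\Delta\,\mathbb EF(Y).$$
Let $F_0=\min\{F(Y),W\}$. We claim that
$$\mathbb EF_0\ge\min\{\mathbb EF(Y),W\}-\sqrt{\Delta W}.\tag{6}$$
If $\mathbb EF(Y)\le W$, this follows from the variance bound. Otherwise, lower the probabilities $y_u$ until $\mathbb EF(Y)=W$, which can only decrease $\mathbb EF_0$, and apply the first case.

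Also $\mathbb E\,c(Y)\le D$ and $\mathrm{Var}\,c(Y)\le\epsilon^2bD\le\epsilon^2b^2$. Hence the excess cost $X=(c(Y)-D)^+$ satisfies $\mathbb EX\le\epsilon b$.

*Trimming.* We claim that
$$F(Y')\ge F_0-WX/b-\Delta.\tag{7}$$
This is clear if $Y'=Y$. Otherwise, let $Y''$ be $Y'$ together with the next seed. Then $F(Y'')+c(Y'')>b$.

Marginal rates are nonincreasing along the greedy order. So the ratio of revenue to payment on the prefix $Y''$ is at least that on $Y$. Using $F_0+D\le b$, we obtain
$$F(Y'')\ge\frac{b\,F(Y)}{F(Y)+c(Y)}\ge\frac{b\,F_0}{F_0+c(Y)}\ge\frac{b\,F_0}{b+X}\ge F_0-\frac{WX}{b}.$$
Removing the last seed loses at most $\Delta$, which proves (7).

Combining (5)–(7),
$$\mathbb EF(Y')\ge\Phi-2\epsilon\pi(A)-\sqrt{\Delta W}-\epsilon W-\Delta\ge\Phi-5\epsilon\cdot\mathrm{val}.\qquad∎$$

### C.4 Proof of Theorem 4.4

Take $\delta=\epsilon$, and condition on RR-sets satisfying (1). For each user, the requests of different advertisers are independent, and their expected sizes sum to at most 1. The expected credits, summed over all users and advertisers, equal LP.

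Apply Theorem 4.2 to each user and Lemma 4.3 to each advertiser. Including the interpolation error in Step 3, the expected revenue is at least $(0.52-6\epsilon)\mathrm{LP}$.

By Lemma 4.1, and since (1) fails with probability at most $\epsilon$, the unconditional expected revenue is at least $(1-\epsilon)(0.52-6\epsilon)(1-3\epsilon)\mathrm{OPT}$. Rescaling $\epsilon$ completes the proof. ∎

### C.5 Proof of Theorem 5.1

We may assume $\epsilon\le\varrho/4$. Suppose (1) holds, so that $|\tilde\pi_i(S)-\pi_i(S)|\le\epsilon\pi_i(S)$ for all $i$ and $S$. Then $(O_1,\dots,O_h)$ is feasible for the sampled instance with budgets $(1+\varrho/2)B_i$. Its sampled revenue is at least $(1-\epsilon)\mathrm{OPT}$.

The analysis in C.2–C.4 applies with $\tilde\pi_i$ in both roles, because it is an explicit coverage function and there is no estimation error. The output has expected sampled revenue at least $(0.52-O(\epsilon))\mathrm{OPT}$. Its true revenue is at least $1/(1+\epsilon)$ times its sampled revenue. Finally,
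$$\mathrm{pay}_i(S_i)\le\frac{(1+\varrho/2)B_i}{1-\epsilon}\le(1+\varrho)B_i.$$
Rescaling $\epsilon$ completes the proof. ∎
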